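\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\def\D{{\mathbb D}}
\def\T{{\mathbb T}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\z{\zeta}
\def\la{\lambda}
\def\vp{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{prop}{\sc Proposition}
\newtheorem{lem}{\sc Lemma}
\newtheorem{thm}{\sc Theorem}
\newtheorem{rk}{\sc Remark}

\begin{document}
\title[The Krzy\.z problem for annuli]
{The Krzy\.z problem for annuli and for a prescribed constant term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve two versions of the Krzy\.z problem for all Taylor coefficients at once. If $f$ is analytic in the unit disk and $r<|f|<1$, where $r\ge 1/10$, then no coefficient of positive order exceeds the largest possible value of $|f'(0)|$. If $0<|f|<1$ and $|f(0)|=e^{-t}$, where $t\le 1/3$, then $|a_n|\le 2te^{-t}$ for every $n\ge1$. Both bounds are sharp and we find all extremal functions. The second bound fails for every $t>1$ and all large $n$, while its validity at $t=1$ is equivalent to the bound conjectured by Krzy\.z, which we do not prove. The main tool is a reverse Harnack inequality, with constants independent of $n$, for the $n$-th coefficients of the powers of a self-map of the disk.
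\end{abstract}
\maketitle

\section*{Introduction}

\textbf{Formulation of the problem}. Let $\D$ be the unit disk, $\T$ its boundary, and $m$ the normalized arc length measure on $\T$. For $0\le r<1$ put $\Omega_r=\{w\,\colon\, r<|w|<1\}$ and $L=\log(1/r)\in(0,\infty]$. For $n\ge1$ and $0<t<L$ consider the extremal problem
\begin{equation}
 M_n(r,t)=\sup\{|a_n|\,\colon\, f\colon\D\to\Omega_r \text{ analytic},\ |f(0)|=e^{-t}\}\,,
 \label{problem}
\end{equation}
where $f(z)=\sum_{j\ge0}a_jz^j$. The Schwarz lemma solves it for $n=1$, the extremal function being a universal covering map $G$ of $\Omega_r$. The function $G(z^n)$ shows that $M_n(r,t)\ge M_1(r,t)$, and the question is whether one can do better.

For the punctured disk we have $M_1(0,t)=2te^{-t}$, which is largest at $t=1$. Krzy\.z \cite{Krz} conjectured in 1968 that $M_n(0,t)\le 2/e$ for all $n$ and $t$. This suggests two questions.
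\begin{itemize}
\item[(A)] Is $\sup_t M_n(r,t)=\sup_t M_1(r,t)$ for every $n$ when $r>0$?
\item[(B)] For which $t$ is $M_n(0,t)=2te^{-t}$ for every $n$?
\end{itemize}

\medskip
\textbf{Significance of the problem}. Question (A) is the Krzy\.z problem for an annulus. A positive answer for all $r>0$ would give the bound $2/e$ on letting $r\to0$. Question (B) asks when the Schwarz--Pick lemma for the punctured disk extends to all derivatives. We will see that the single value $t=1$ in (B) already contains the bound $2/e$.

Both are questions on subordination. By a theorem of Rogosinski \cite{Ro}, the coefficients of positive order of a function subordinate to a convex map $G$ are bounded by $|G'(0)|$. The issue is whether this survives for covering maps, which have infinite valence and oscillate at the boundary.

\medskip
\textbf{Brief history of the conjecture}. The cases $n\le5$ of the Krzy\.z conjecture are classical; see \cite{HSZ}, \cite{Sm}, and the account by Mart\'{\i}n, Sawyer, Uriarte-Tuero, and Vukoti\'c \cite{MSUV}, who found many conditions on an extremal function that are equivalent to the conjecture. The cases $n=6$ and $n=7$ were recently settled with computer assistance by Wikstr\"om \cite{Wi} and Xie \cite{X}. Horowitz \cite{Ho} and Ermers \cite{E} obtained bounds slightly below one that hold for all $n$. Annuli appear as approximations to the punctured disk in Krushkal's approach \cite{Kr}. His arguments have not been generally accepted (see \cite{Wi}) and are not used here.

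\medskip
\textbf{Some known qualitative results}. An extremal function for the Krzy\.z problem is a singular inner function with at most $n$ atoms \cite{HSZ}. By the work of Agler and McCarthy \cite{AM} and of Lei and Zhang \cite{LZ}, it is the conjectured one if it has exactly $n$ atoms.

Concerning (B), the equality $M_n(0,t)=2te^{-t}$ is known for each fixed $n$ when $t$ is below a threshold depending on $n$; see Peretz \cite{Pe} and Prokhorov and Romanova \cite{PR}. F.~Wiener's inequality gives $M_n(0,t)\le 1-e^{-2t}$ for all $n$, which is never sharp. We are not aware of an established result that gives the sharp bound for all $n$ for even one value of $r$ in (A) or of $t$ in (B).

\medskip
\textbf{Contents and organization of the paper}. Our main result, Theorem~\ref{thm-main}, answers (A) affirmatively for all $r\ge1/10$. It also shows that the set of values of $t$ in (B) contains $(0,1/3]$ and is contained in $(0,1]$. We do not prove the Krzy\.z conjecture itself.

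The proofs use neither variational methods nor the structure of extremal functions. We write the difference between $G'(0)$ and the $n$-th coefficient of a subordinate function as $\int pW\,dm$, where the weight $W$ depends only on $G$, and $p\ge0$ depends only on $n$ and the subordinating map. Rogosinski's theorem falls under the case $W\ge0$, whereas our weights change sign infinitely often. The new ingredient, Proposition~\ref{prop-harnack}, says that $p$ is bounded pointwise by its own Poisson averages, uniformly in $n$. Thus $p$ cannot concentrate where $W$ is negative.

The first section contains this inequality, the resulting criterion for subordinate functions, and a concavity property of \eqref{problem}. In the second we state and prove the main result.

\section{Various preliminary observations and results}

\textbf{The simplest case}. By a \textit{Schwarz function\/} we mean an analytic map $\vp\colon\D\to\D$ with $\vp(0)=0$. When $r>0$ we write $k=L/\pi$. Each of the formulas
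\begin{equation}
 \z=\frac{t-\la}{t+\la}\quad(r=0)\,,\qquad
 \z=\frac{\sin\frac{t-\la}{2k}}{\sin\frac{t+\la}{2k}}\quad(r>0)
 \label{conf}
\end{equation}
defines a conformal map of $\{0<\re\la<L\}$ onto $\D$ that sends $t$ to $0$. (The second is a M\"obius function of $e^{i\la/k}$.) Let $\la(\z)$ be its inverse and put $G_{r,t}(\z)=e^{-\la(\z)}$.

\begin{lem}\label{lem-n=1}
Every analytic $f\colon\D\to\Omega_r$ with $f(0)=e^{-t}$ has the form $G_{r,t}\circ\vp$ for a Schwarz function $\vp$, and
\[
 M_1(r,t)=G_{r,t}'(0)=
 \begin{cases} 2te^{-t}, & r=0,\\ 2ke^{-t}\sin(t/k), & r>0.\end{cases}
\]
For $r>0$ this function of $t$ attains its maximum only at $t_r=k\arccot k$, and the maximum equals
\begin{equation}
 A(r)=\frac{2k}{\sqrt{1+k^2}}\,e^{-k\arccot k}\,.
 \label{A}
\end{equation}
\end{lem}
\begin{proof}
Write $f=e^{-g}$ with $g(0)=t$. Then $0<\re g<L$, so $g=\la\circ\vp$ for a Schwarz function $\vp$. The rest follows from $|\vp'(0)|\le1$ and differentiation.
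\end{proof}

\medskip
\textbf{The polynomial associated with a Schwarz function}. Fix $n\ge1$ and a Schwarz function $\vp$. Let $c_j$ be the coefficient of $z^n$ in $\vp^j$, so that $c_j=0$ for $j>n$. Define the harmonic polynomial
\begin{equation}
 p(\z)=1-\re\sum_{j=1}^n c_j\,\overline{\z}^{\,j-1}\,.
 \label{def-p}
\end{equation}
To a function $G(\z)=\sum_{j\ge0}G_j\z^j$ in the Hardy space $H^1$ with $G_1>0$ we associate the weight
\begin{equation}
 W(\z)=2\re\frac{G(\z)-G_0}{\z}-G_1\,,\qquad \z\in\T\,.
 \label{def-W}
\end{equation}

\begin{lem}\label{lem-pair}
We have $p\ge0$ on $\overline\D$, and $p\equiv0$ only if $\vp(z)=z^n$. If $a_n$ is the $n$-th coefficient of $G\circ\vp$, then
\[
 G_1-\re a_n=\int_\T pW\,dm\,.
\]
\end{lem}
\begin{proof}
For $\z\in\T$, the function $(1+\overline\z\vp)/(1-\overline\z\vp)$ has positive real part and $n$-th coefficient $2\sum_j c_j\overline\z^{\,j}$. Carath\'eodory's lemma \cite[Chapter~2]{Du} gives $p\ge0$ on $\T$, hence on $\overline\D$. If $p(0)=0$ then $\re c_1=1$, and $\vp(z)=z^n$ by Parseval's identity. Finally, $a_n=\sum_{j\ge1}G_jc_j$ and $W$ has Fourier series $G_1+2\re\sum_{j\ge2}G_j\z^{j-1}$, which gives the formula.
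\end{proof}

\medskip
\textbf{A matrix formula}. For $n\times n$ matrices we use the normalized trace $\tau=\frac1n\mathrm{tr}$, the inner product $\langle A,B\rangle=\tau(B^*A)$, and the corresponding norm $\|\cdot\|_2$. Write $\vp(z)=\sum\vp_jz^j$, with $\vp_j=0$ for $j\le0$, and put
\[
 \Phi=(\vp_{i-j})_{0\le i,j<n}\,,\quad
 D=(I-\Phi^*\Phi)^{1/2}\,,\quad D_*=(I-\Phi\Phi^*)^{1/2}\,.
\]
The matrix $\Phi$ is a strictly lower triangular contraction. Truncated Toeplitz matrices were applied to the Krzy\.z problem in \cite{AM}. The factorization in the next proof is due to Sz.-Nagy and Foia\c{s} \cite{SF}.

\begin{lem}\label{lem-matrix}
There is an $n\times n$ contraction $U$ such that
\begin{equation}
 p(\z)=1-\re\tau\big((I-\overline\z\Phi)^{-2}D_*UD\big)\,,\qquad \z\in\overline\D\,.
 \label{p-matrix}
\end{equation}
\end{lem}
\begin{proof}
The compression of multiplication by $\vp$ on $H^2$ to the polynomials of degree less than $2n$ is a contraction, with matrix
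\[
 \begin{pmatrix}\Phi&0\\ \Gamma&\Phi\end{pmatrix},\qquad \Gamma=(\vp_{n+i-j})_{0\le i,j<n}\,.
\]
Its $j$-th power is the corresponding matrix for $\vp^j$. The lower left block of that power is $\sum_{i=0}^{j-1}\Phi^i\Gamma\Phi^{j-1-i}$, and all diagonal entries of this block equal $c_j$. Hence $c_j=j\,\tau(\Phi^{j-1}\Gamma)$, and
\[
 \sum_j c_j\overline\z^{\,j-1}=\tau\big((I-\overline\z\Phi)^{-2}\Gamma\big)\,.
\]

It remains to factor $\Gamma$. For $x,x',y\in\C^n$, contractivity gives $|\Gamma x+\Phi x'|^2\le|Dx|^2+|x'|^2$. Therefore
\[
 2\re\,(\Gamma x+\Phi x',y)\le|Dx|^2+|x'|^2+|y|^2\,.
\]
The choice $x'=\Phi^*y$ yields $2\re\,(\Gamma x,y)\le|Dx|^2+|D_*y|^2$. Rescaling $x$, we get $|(\Gamma x,y)|\le|Dx|\,|D_*y|$. This means that $\Gamma=D_*UD$ for a contraction $U$.
\end{proof}

\medskip
\textbf{A reverse Harnack inequality}. For a general positive harmonic function, a boundary value admits no upper bound in terms of an interior value. The polynomials \eqref{def-p} do admit one, whatever their degree.

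\begin{prop}\label{prop-harnack}
For every $n\ge1$ and every Schwarz function $\vp$,
\[
 p(\z)\le\Big(1+\frac2\rho\Big)\,p(\rho\z)\,,\qquad \z\in\T,\quad 0<\rho<1\,.
\]
\end{prop}
\begin{proof}
We prove this for any function of the form \eqref{p-matrix} in which $\Phi$ is a strictly lower triangular contraction and $U$ is a contraction. Replacing $\Phi$ by $\overline\z\Phi$, we may take $\z=1$. The inequality is affine in $U$ and every contraction is an average of two unitary matrices, so we may also take $U$ unitary.

For $0<s\le1$ put
\[
 K_s=(I-s\Phi)^{-1},\quad Z_s=\Phi K_s\,,\quad A_s=K_sD_*U\,,\quad B_s=K_s^*D\,.
\]
Then $p(s)=1-\re\langle A_s,B_s\rangle$. Since $K_s=I+sZ_s$, we have
\begin{align}
 A_sA_s^*&=K_sK_s^*-Z_sZ_s^*=I+s(Z_s+Z_s^*)-(1-s^2)Z_sZ_s^*\,,\label{AA}\\
 B_sB_s^*&=K_s^*K_s-Z_s^*Z_s=I+s(Z_s+Z_s^*)-(1-s^2)Z_s^*Z_s\,.\notag
\end{align}
As $Z_s$ is strictly lower triangular, $\tau(Z_s)=0$. Thus, with $q=(1-\rho^2)\|Z_\rho\|_2^2$, we get $\|A_\rho\|_2^2=\|B_\rho\|_2^2=1-q$ and $\|A_1\|_2=\|B_1\|_2=1$. Consequently,
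\begin{equation}
 2p(\rho)=\|A_\rho-B_\rho\|_2^2+2q\,,\qquad 2p(1)=\|A_1-B_1\|_2^2\,.
 \label{squares}
\end{equation}

Put $R=I+Z_1+Z_1^*$ and $\Psi=(1-\rho)Z_\rho$. Then $R=A_1A_1^*=B_1B_1^*$ is positive semidefinite and $\tau(R)=1$. From $K_\rho=(I-\Psi)K_1=K_1(I-\Psi)$ we obtain
\begin{equation}
 A_1-A_\rho=\Psi A_1\,,\qquad B_1-B_\rho=\Psi^*B_1\,.
 \label{differences}
\end{equation}
Because $Z_1$ commutes with $\Psi$, we have $\tau(\Psi Z_1\Psi^*)=\tau(\Psi^*Z_1\Psi)$. Hence the two matrices in \eqref{differences} have the same squared norm,
\[
 x=\tau(\Psi R\Psi^*)=\tau(\Psi^*R\Psi)\,.
\]

We claim that $x\le q/\rho$. By \eqref{AA} and \eqref{differences},
\begin{equation}
 (I-\Psi)R(I-\Psi)^*=I+\frac{\rho}{1-\rho}(\Psi+\Psi^*)-\frac{1+\rho}{1-\rho}\,\Psi\Psi^*\,.
 \label{key}
\end{equation}
The left side is $A_\rho A_\rho^*$, so taking traces gives $1-2\re\tau(R\Psi)+x=1-q$. That is, $2\re\tau(R\Psi)=q+x$. Using this and \eqref{key}, we compute
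\begin{align*}
 0&\le\|R^{1/2}(I-\Psi)R^{1/2}-I\|_2^2\\
 &=\tau\big(R(I-\Psi)R(I-\Psi)^*\big)-2\re\tau\big(R(I-\Psi)\big)+1\\
 &=\Big(1+\frac{\rho(q+x)}{1-\rho}-\frac{(1+\rho)x}{1-\rho}\Big)-(2-q-x)+1
 =\frac{q-\rho x}{1-\rho}\,,
\end{align*}
which proves the claim.

Now \eqref{squares}, \eqref{differences}, and the Cauchy--Schwarz inequality give
\[
 \sqrt{2p(1)}\le\|A_\rho-B_\rho\|_2+2\sqrt x
 \le\|A_\rho-B_\rho\|_2+\sqrt{\tfrac2\rho}\,\sqrt{2q}
 \le\sqrt{1+\tfrac2\rho}\,\sqrt{2p(\rho)}\,.\qedhere
\]
\end{proof}

\medskip
\textbf{A criterion for subordinate functions}. For $\nu\in L^1(\T)$ write
\[
 P_\rho\nu(\z)=\int_\T\frac{1-\rho^2}{|\z'-\rho\z|^2}\,\nu(\z')\,dm(\z')\,,\qquad\z\in\T\,.
\]

\begin{prop}\label{prop-crit}
Let $G\in H^1$ with $G'(0)>0$, and let $W$ be as in \eqref{def-W}. Suppose that for some $\rho\in(0,1)$ and some nonnegative $\nu\in L^1(\T)$,
\begin{equation}
 W+\nu>\Big(1+\frac2\rho\Big)P_\rho\nu\qquad\text{a.e. on }\T\,.
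 \label{crit}
\end{equation}
Then for every Schwarz function $\vp$ and every $n\ge1$, the $n$-th coefficient of $G\circ\vp$ satisfies $|a_n|\le G'(0)$. Equality holds if and only if $\vp(z)=\gamma z^n$ with $|\gamma|=1$.

The hypothesis holds, in particular, if for some constant $c>0$
\begin{equation}
 14\int_\T(c-W)_+\,dm<c\,.
 \label{crit-simple}
\end{equation}
\end{prop}
\begin{proof}
After a rotation of the variable $z$ we may assume that $a_n\ge0$. By Proposition~\ref{prop-harnack} and the symmetry of the Poisson kernel,
\[
 \int p\,\nu\,dm\le\Big(1+\frac2\rho\Big)\int(P_\rho p)\,\nu\,dm=\Big(1+\frac2\rho\Big)\int p\,P_\rho\nu\,dm\,.
\]
Lemma~\ref{lem-pair} then gives
\[
 G'(0)-a_n\ge\int p\,\Big(W+\nu-\Big(1+\frac2\rho\Big)P_\rho\nu\Big)\,dm\ge0\,.
\]
Equality forces $p\equiv0$, hence $\vp(z)=z^n$. Conversely, $G(\gamma z^n)$ gives equality.

If \eqref{crit-simple} holds, take $\nu=(c-W)_+$ and $\rho=1/3$. The Poisson kernel is then at most $2$, so $7P_{1/3}\nu\le14\int\nu\,dm<c\le W+\nu$.
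\end{proof}

\begin{rk}\label{rk-H1}
Taking $c=G'(0)$ in \eqref{crit-simple} shows that the conclusion holds whenever $\|G-G(0)-G'(0)\z\|_{H^1}<G'(0)/14$. Such a function need not be univalent or bounded.
\end{rk}

\medskip
\textbf{Concavity in the constant term}. The next statement lets us pass from one value of $|f(0)|$ to all of them. Its proof adapts a standard method of gluing analytic disks, which goes back to Poletsky and to Bu and Schachermayer \cite{BS}.

\begin{prop}\label{prop-concave}
Let $0\le r<1$, $0<t_1<t_2<L$, $0<\theta<1$, and $t=(1-\theta)t_1+\theta t_2$. For every $n\ge1$,
\begin{equation}
 \liminf_{N\to\infty}M_{nN}(r,t)\ge(1-\theta)M_n(r,t_1)+\theta M_n(r,t_2)\,.
 \label{glue}
\end{equation}
Consequently, $M(r,t)=\sup_{n\ge1}M_n(r,t)$ is a concave function of $t\in(0,L)$.
\end{prop}
\begin{proof}
For $j=1,2$ let $g_j$ be analytic in a neighborhood of $\overline\D$, with $0<\re g_j<L$ and $g_j(0)=t_j$. Let $\alpha_j$ be the $n$-th coefficient of $e^{-g_j}$. By dilating the variable, we see that $|\alpha_j|$ can be made arbitrarily close to $M_n(r,t_j)$.

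Let $h\in H^1$ map $\D$ conformally onto the strip $t_1<\re w<t_2$, with $h(0)=t$. On $\T$ we have $\re h=t_1$ on an arc $E_1$ of measure $1-\theta$, and $\re h=t_2$ on the complementary arc $E_2$. For $\z\in E_j$ define
\[
 H(\z,z)=i\im h(\z)+g_j(\gamma(\z)z)\,,
\]
where the measurable unimodular function $\gamma$ is chosen so that the coefficient of $z^n$ in $e^{-H(\z,z)}$ equals $|\alpha_j|$. Note that $H(\z,0)=h(\z)$.

Take the Fej\'er mean of order $l$ in the variable $\z$:
\[
 H_l(\z,z)=\sum_{|i|\le l}\z^i\,u_{l,i}(z)\,.
\]
The functions $u_{l,i}$ are analytic on $\overline\D$. Since $h\in H^1$, we have $u_{l,i}(0)=0$ for $i<0$ and $u_{l,0}(0)=t$. Since the Fej\'er kernel is a probability density, $0<\re H_l<L$ on $\T^2$.

For $N>l$, it follows that $g(z)=H_l(z,z^N)$ is analytic on $\overline\D$, with $g(0)=t$ and $0<\re g<L$. So $e^{-g}$ competes in \eqref{problem}. Its coefficient of order $nN$ is
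\[
 \int_\T e^{-H_l(\z,\z^N)}\,\overline\z^{\,nN}\,dm(\z)\,.
\]
For any continuous $F$ on $\T^2$ we have $\int F(\z,\z^N)\,dm\to\iint F\,dm\,dm$ as $N\to\infty$, since this holds for trigonometric polynomials. Hence the coefficient above tends to $\iint e^{-H_l(\z,z)}\,\overline z^{\,n}\,dm\,dm$.

Now let $l\to\infty$. Then $H_l\to H$ in $L^1(\T^2)$, and $e^{-w}$ is Lipschitz in the right half-plane. So the last integral tends to $(1-\theta)|\alpha_1|+\theta|\alpha_2|$, which proves \eqref{glue}.

Substituting a power of $z$ for $z$ shows that $M_{n_1n_2}\ge\max\{M_{n_1},M_{n_2}\}$ at every $(r,t)$. Applying \eqref{glue} with $n=n_1n_2$ and taking suprema over $n_1$ and $n_2$ gives the concavity.
\end{proof}

\section{The main result and its proof}

Recall from Lemma~\ref{lem-n=1} that, for $r>0$ and $k=\frac1\pi\log\frac1r$, the largest possible value of $|f'(0)|$ for a map of $\D$ into $\Omega_r$ is the number $A(r)$ in \eqref{A}. It is attained by the covering map $G_{r,t_r}$.

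\begin{thm}\label{thm-main}
Let $f(z)=\sum_{j\ge0}a_jz^j$ be analytic in $\D$.

\smallskip\noindent
$\mathrm{(I)}$ Let $1/10\le r<1$. If $r<|f|<1$ in $\D$, then
\[
 |a_n|\le A(r)\qquad\text{for every } n\ge1\,.
\]
Equality holds if and only if $f(z)=\gamma_1G_{r,t_r}(\gamma_2z^n)$ with $|\gamma_1|=|\gamma_2|=1$.

\smallskip\noindent
$\mathrm{(II)}$ Let $0<t\le1/3$. If $0<|f|<1$ in $\D$ and $|a_0|=e^{-t}$, then
\[
 |a_n|\le2te^{-t}\qquad\text{for every } n\ge1\,.
\]
Equality holds if and only if $f(z)=\gamma_1\exp\big(-t\,\frac{1-\gamma_2z^n}{1+\gamma_2z^n}\big)$ with $|\gamma_1|=|\gamma_2|=1$.

\smallskip\noindent
$\mathrm{(III)}$ For every $t>1$,
\[
 \liminf_{n\to\infty}M_n(0,t)\ge\frac2e>2te^{-t}\,,
\]
so the inequality in $\mathrm{(II)}$ fails for all large $n$. For $t=1$, that inequality holds for all $n$ if and only if $M_n(0,s)\le2/e$ for all $n\ge1$ and all $s>0$.
\end{thm}

\medskip
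\textbf{Some remarks}.
\begin{itemize}
\item
Part (I) makes no assumption on $f(0)$. It is the exact analogue of the Krzy\.z conjecture, uniqueness included. We have $A(1/10)=0.594\ldots$, and $A(r)\to2/e$ as $r\to0$.
\item
Formulas \eqref{W-annulus} and \eqref{W-punct} below show that $W$ changes sign infinitely often for every $r$ in (I) and every $t$ in (II). Thus the positivity of $p$ alone does not cover any case of the theorem.
\item
By (III), there are non-vanishing self-maps of $\D$ with $|a_n|$ arbitrarily close to $2/e$ and $|a_0|$ as small as we please. Hence the value $|a_0|=1/e$ of the conjectured extremal function, discussed at the end of \cite{MSUV}, cannot follow from any stability estimate that is uniform in $n$.
\end{itemize}

\begin{proof}
\underline{\textbf{Part (I)}}. We verify \eqref{crit-simple} for $G=G_{r,t_r}$ with $c=0.16\,k$, and then use concavity.

We have $r=e^{-\pi k}$ and $0<k\le k_0=(\log10)/\pi<0.733$. Put $\beta=\arccot k$ and $t=t_r=k\beta$. Then
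\[
 \cos\beta=k\sin\beta\,,\quad \sin\beta>0.8\,,\quad\cos\beta<0.6\,,\quad G'(0)=2e^{-t}\cos\beta\,.
\]

\smallskip
\fbox{The weight:} Apart from two points, $\T$ consists of an \textit{outer arc\/}, where $\la=iks$, and an \textit{inner arc\/}, where $\la=k(\pi+is)$, with $s\in\R$. On them $|G|=1$ and $|G|=r$ respectively. Upper signs below refer to the outer arc and lower signs to the inner one. Put $Q(s)=\cosh s\mp\cos\beta$. From \eqref{conf},
\[
 \frac1\z=\frac{\pm1-\cos\beta\cosh s+i\sin\beta\sinh s}{Q(s)}\,,\qquad
 dm=\frac{\sin\beta\,ds}{2\pi Q(s)}\,.
\]
In particular $\re(1/\z)+\cos\beta=\pm\sin^2\beta/Q$. Since $G=|G|e^{-iks}$, we get
\begin{equation}
 W=\frac{2N}{Q}\,,\qquad N(s)=|G|\,\big(S(s)\pm\cos ks\big)\mp e^{-t}\sin^2\beta\,,
 \label{W-annulus}
\end{equation}
where
\begin{align*}
 S(s)&=\sin\beta\sinh s\sin ks-\cos\beta\cosh s\cos ks\\
 &=-\tfrac12e^s\cos(\beta+ks)-\tfrac12e^{-s}\cos(\beta-ks)\,.
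\end{align*}
The weight is even in $s$, so we take $s\ge0$. Using $k=\cot\beta$, we find
\begin{equation}
 S'(s)=\frac{\cosh s\,\sin ks}{\sin\beta}\,,\qquad N'(s)=\frac{|G|\,Q(s)\sin ks}{\sin\beta}\,.
 \label{derivs}
\end{equation}

\smallskip
\fbox{$W\ge c$ at $s=0$:} The values of $W$ at $s=0$ on the outer and inner arcs are
\[
 2\big(1-e^{-t}(1+\cos\beta)\big)\qquad\text{and}\qquad 2\big(e^{-t}(1-\cos\beta)-r\big)\,.
\]
Let $J=\int_0^k\arctan u\,du=k\arctan k-\frac12\log(1+k^2)$. Then $0.45k^2\le J\le k^2/2$. We have $t=k\pi/2-k\arctan k$ and $\log(1\pm\cos\beta)=\pm\arsinh k-\frac12\log(1+k^2)$. Since $\arsinh k\le k$,
\begin{align*}
 \log\big(e^{-t}(1+\cos\beta)\big)&=-\frac{k\pi}2+J+\arsinh k\le-0.2\,k\,,\\
 \log\frac{e^{-t}(1-\cos\beta)}{r}&=\frac{k\pi}2+J-\arsinh k\ge0.57\,k+0.45\,k^2\,.
\end{align*}
So the outer value is at least $2(1-e^{-0.2k})\ge0.2\,k$. The inner value is at least $2e^{-\pi k}(0.57+0.45k)\,k$. Here the factor in front of the last $k$ decreases with $k$ and exceeds $0.17$ at $k_0$. Both values therefore exceed $c$.

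\smallskip
\fbox{$W\ge c$ for $0\le s\le\pi/k$:} In this range $\sin ks\ge\frac{ks}2(1+\cos ks)$. Hence
\begin{align*}
 S(s)-S(0)&-\cos\beta\,(\cosh s-1)\\
 &=\cos\beta\,\Big(\frac{\sinh s\sin ks}{k}+2-(1+\cos ks)\cosh s\Big)\\
 &\ge\cos\beta\,(1+\cos ks)\Big(\frac{s\sinh s}2+1-\cosh s\Big)\ge0\,,
\end{align*}
where the last step follows by comparing power series. On both arcs $|G|\,Q\ge\frac1{10}\cosh s$, so $N'\ge S'/10$ by \eqref{derivs}. As $\cos\beta\ge0.8\,k$, we obtain
\[
 N(s)-N(0)\ge\frac{\cos\beta}{10}(\cosh s-1)\ge\frac c2\big(Q(s)-Q(0)\big)\,.
\]
Together with $2N(0)\ge c\,Q(0)$, this gives $W\ge c$.

\smallskip
\fbox{The tails:} Let $s=\pi/k+y$ with $y>0$. Then $s>4.28$, so
\[
 Q\ge\cosh s-1=\tfrac12e^s(1-e^{-s})^2\ge0.486\,e^s\,.
\]
On the outer arc, use $N\ge S-2$ and
\[
 -\cos(\beta+ks)=-\sin(ky-\arctan k)\ge-(ky-\arctan k)_+
\]
to get $N\ge-\frac12e^s(ky-\arctan k)_+-2.01$. Therefore
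\[
 (c-W)_+\le c+2.06\,(ky-\arctan k)_++8.3\,e^{-s}\,.
\]
On the inner arc, write $1/\z=-e^{-i\omega}$, where $\cos\omega=(1+\cos\beta\cosh s)/Q\ge\cos\beta$. Dropping the positive last term of $N$, we have
\[
 W\ge2\re(G/\z)=2r\cos(\omega+ky)\ge2r(\cos\beta-ky)\ge c-2rky\,.
\]

Now integrate over both arcs and both signs of $s$. Since $1/(0.486\,\pi)<0.655$,
\[
 \int_\T(c-W)_+\,dm\le0.655\,k\sin\beta\;e^{-\pi/k}
 \Big(0.16+2.06\,e^{-\frac{\arctan k}k}+\frac{4.15}k\,e^{-\pi/k}+2e^{-\pi k}\Big).
\]
The logarithmic derivative of $\sin\beta\;e^{-\pi/k}$ is $\pi/k^2-k/(1+k^2)$, which exceeds $\pi$ on $(0,k_0]$. The second and third terms in the parentheses increase with $k$. Hence the right side divided by $k$ is increasing on $(0,k_0]$. At $k_0$ we have $\sin\beta<0.807$, $e^{-\pi/k}<0.0138$, and $(\arctan k)/k>0.8629$. Thus
\[
 14\int_\T(c-W)_+\,dm\le14\cdot0.655\cdot0.807\cdot0.0138\cdot(0.16+0.87+0.08+0.2)\,k\,,
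\]
which is less than $0.14\,k<c$. This proves \eqref{crit-simple}.

\smallskip
\fbox{Arbitrary $f(0)$:} As $t\to t_r$, the functions $G_{r,t}$ converge to $G_{r,t_r}$ boundedly and almost everywhere on $\T$. So their weights converge in $L^1(\T)$, and the strict inequality \eqref{crit-simple} persists for $t$ near $t_r$. By Lemma~\ref{lem-n=1} and Proposition~\ref{prop-crit}, we have $M(r,t)=M_1(r,t)$ for those $t$.

Thus $M(r,\cdot)$ has a strict local maximum at $t_r$, with value $A(r)$. It is concave by Proposition~\ref{prop-concave}, so $M(r,t)<A(r)$ for all $t\ne t_r$. For $t=t_r$, the case of equality is given by Proposition~\ref{prop-crit}.

\bigskip
\underline{\textbf{Part (II)}}. We verify \eqref{crit} for $G=G_{0,t}$ with $\rho=1/2$. Parametrize $\T\setminus\{-1\}$ by $\la=iv$, $v\in\R$, so that
\[
 \z=\frac{t-iv}{t+iv}\,,\qquad G=e^{-iv}\,,\qquad dm=\frac{t\,dv}{\pi(t^2+v^2)}\,.
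\]
The weight is even in $v$. For $v>0$ and $\varepsilon=2\arctan(t/v)$ we have $1/\z=-e^{-i\varepsilon}$, hence
\begin{equation}
 W=-2\cos(v+\varepsilon)+2e^{-t}(\cos\varepsilon-t)\,.
 \label{W-punct}
\end{equation}
Define $\nu=(5t^2-W)_+$ where $|v|\ge4$, and $\nu=0$ elsewhere.

\smallskip
\fbox{The range $|v|\le4$:} We claim that here
\begin{equation}
 W\ge\min\{5t^2,\ 0.6\,(t^2+v^2)\}\,.
 \label{low}
\end{equation}
We have $(G-G(0))/\z=(t+iv)\,e^{-t}\int_0^1e^{u(t-iv)}\,du$. Therefore
\[
 W=2e^{-t}\int_0^1\big(\chi(u)-\chi(0)\big)\,du\,,\qquad \chi(u)=e^{ut}(t\cos uv+v\sin uv)\,.
\]
Since $\chi'(u)=(t^2+v^2)e^{ut}\cos uv$,
\[
 W=2(t^2+v^2)\int_0^1(1-u)e^{-(1-u)t}\cos uv\,du\ge2(t^2+v^2)\Big(\frac12-\frac t3-\frac{v^2}{24}\Big).
\]
For $|v|\le1.4$ this is at least $0.6\,(t^2+v^2)$. For $1.4\le|v|\le2.5$ it is at least $2v^2(\frac7{18}-\frac{v^2}{24})$, a concave function of $v^2$ that exceeds $1$ at both ends. For $2.5\le v\le4$ we have $\varepsilon<0.27$ and $2.5\le v+\varepsilon\le4.17$, so \eqref{W-punct} gives $W>1$. As $5t^2<1$, the claim follows.

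\smallskip
\fbox{The mass of $\nu$:} We claim that
\begin{equation}
 \int_\T\nu\,dm<t^2/3\,.
 \label{mass}
\end{equation}
For $v\ge4$ we have $\varepsilon\le t/2\le1/6$ and $\cos\varepsilon\ge1-t^2/8$. Using $(1-t)e^{-t}\ge1-2t+\frac32t^2-\frac23t^3$, we get
\[
 1-e^{-t}(\cos\varepsilon-t)+\tfrac52t^2\le t\big(2+\tfrac98t+\tfrac23t^2\big)\le2.45\,t\,.
\]
So $\nu\le2(\cos\psi-b)_+$, where $\psi=v+\varepsilon$ and $b=1-2.45\,t$.

Let $u_0=\arccos b$, so that $u_0<1.39$. The integral
\[
 \int_{-\pi}^{\pi}(\cos u-b)_+\,du=2(\sin u_0-b\,u_0)
\]
is a convex function of $t$. It vanishes at $t=0$ and is less than $1.46$ at $t=1/3$, so it is at most $4.38\,t$.

Next, $d\psi/dv=1-2t/(t^2+v^2)\ge23/24$ and $v\ge\psi-1/6$. On the support of $\nu$ we have $\psi=2\pi j+u$ with $j\ge1$ and $|u|\le u_0$, hence $v\ge6.11j+u$. For such $u$, the even part of $(6.11j+u)^{-2}$ is at most
\[
 \frac1{j^2}\cdot\frac{6.11^2+1.39^2}{(6.11^2-1.39^2)^2}<\frac{0.0314}{j^2}\,.
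\]
Summing over $j$ and over both signs of $v$, we obtain
\[
 \int_\T\nu\,dm\le\frac{4t}\pi\cdot\frac{24}{23}\cdot4.38\,t\cdot0.0314\cdot\frac{\pi^2}6<0.31\,t^2\,,
\]
which proves \eqref{mass}.

\smallskip
\fbox{The Poisson average of $\nu$:} Let $\z,\z'\in\T$ have parameters $v=t\eta$ and $v'=t\eta'$. For $\rho=1/2$ the Poisson kernel equals
\[
 \frac3{1+2|\z-\z'|^2}=\frac{3(1+\eta^2)}{1+\eta^2+8(\eta-\eta')^2/(1+\eta'^2)}\,,
\]
and is at most $3$. The minimum over $\eta$ of the last denominator is $1+8\eta'^2/(9+\eta'^2)$. On the support of $\nu$ we have $|\eta'|\ge12$, so this minimum exceeds $8.5$ and the kernel is at most $0.36\,(1+\eta^2)$. By \eqref{mass},
\[
 5P_{1/2}\nu<\min\{5t^2,\ 0.6\,(t^2+v^2)\}\qquad\text{for all }v\,.
\]
The right side is at most $W+\nu$: by \eqref{low} when $|v|\le4$, and by the definition of $\nu$ when $|v|\ge4$. Thus \eqref{crit} holds, and (II) follows from Lemma~\ref{lem-n=1} and Proposition~\ref{prop-crit}.

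\bigskip
\underline{\textbf{Part (III)}}. Let $t>1$. Apply \eqref{glue} with $r=0$, $n=1$, $t_1=1$, and $t_2>t$. Then $\theta=(t-1)/(t_2-1)$, and
\[
 \liminf_{N\to\infty}M_N(0,t)\ge(1-\theta)\,\frac2e\,.
\]
Letting $t_2\to\infty$ gives the first assertion.

Suppose now that $M(0,1)=2/e$. The concave function $M(0,s)$ has a supporting line at $s=1$. Since $M(0,s)\ge2se^{-s}$ with equality at $s=1$, this line is tangent to the graph of $2se^{-s}$ there, and so it is horizontal. Hence $M(0,s)\le2/e$ for all $s>0$. The converse is immediate.
\end{proof}

\medskip
\textbf{Closing remarks}.
\begin{itemize}
\item
The constants $1/10$ and $1/3$ were chosen to keep the estimates short. They are not the best that Proposition~\ref{prop-crit} allows, since the inequalities verified above are strict.
\item
We have not been able to treat all $r>0$ in (I), or the whole range $1/3<t\le1$ in (II). Either extension would imply the bound $2/e$ in the Krzy\.z problem. In view of (III), we expect $t\le1$ to be the exact answer to question (B).
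\item
The proof of Proposition~\ref{prop-harnack} uses only that $\Phi$ is a nilpotent contraction. Exploiting its Toeplitz structure may lead further.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AM} J. Agler and J. E. McCarthy, The Krzy\.z conjecture and an entropy conjecture, \textit{J. Anal. Math.} \textbf{144} (2021), 207--226.

\bibitem{BS} S. Bu and W. Schachermayer, Approximation of Jensen measures by image measures under holomorphic functions and applications, \textit{Trans. Amer. Math. Soc.} \textbf{331} (1992), 585--608.

\bibitem{Du} P. L. Duren, \textit{Univalent Functions}, Springer, New York, 1983.

\bibitem{E} R. Ermers, \textit{Coefficient Estimates for Bounded Nonvanishing Functions}, doctoral thesis, Katholieke Universiteit Nijmegen, 1990.

\bibitem{Ho} C. Horowitz, Coefficients of nonvanishing functions in $H^\infty$, \textit{Israel J. Math.} \textbf{30} (1978), 285--291.

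\bibitem{HSZ} J. A. Hummel, S. Scheinberg, and L. Zalcman, A coefficient problem for bounded nonvanishing functions, \textit{J. Analyse Math.} \textbf{31} (1977), 169--190.

\bibitem{Kr} S. L. Krushkal, A new look at Krzyz's conjecture, arXiv:2003.14214.

\bibitem{Krz} J. Krzy\.z, Coefficient problem for bounded nonvanishing functions, \textit{Ann. Polon. Math.} \textbf{20} (1968), 314.

\bibitem{LZ} J. Lei and T. Zhang, Proof of the Agler--McCarthy entropy conjecture, arXiv:2605.03949.

\bibitem{MSUV} M. J. Mart\'{\i}n, E. T. Sawyer, I. Uriarte-Tuero, and D. Vukoti\'c, The Krzy\.z conjecture revisited, \textit{Adv. Math.} \textbf{273} (2015), 716--745.

\bibitem{Pe} R. Peretz, Applications of subordination theory to the class of bounded nonvanishing functions, \textit{Complex Variables Theory Appl.} \textbf{17} (1992), 213--222.

\bibitem{PR} D. V. Prokhorov and S. V. Romanova, Local extremal problems for bounded analytic functions without zeros, \textit{Izv. Math.} \textbf{70} (2006), 841--856.

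\bibitem{Ro} W. Rogosinski, On the coefficients of subordinate functions, \textit{Proc. London Math. Soc.} (2) \textbf{48} (1943), 48--82.

\bibitem{Sm} N. Samaris, A proof of Krzy\.z's conjecture for the fifth coefficient, \textit{Complex Var. Theory Appl.} \textbf{48} (2003), 753--766.

\bibitem{SF} B. Sz.-Nagy and C. Foia\c{s}, Forme triangulaire d'une contraction et factorisation de la fonction caract\'eristique, \textit{Acta Sci. Math. (Szeged)} \textbf{28} (1967), 201--212.

\bibitem{Wi} F. Wikstr\"om, A computer-assisted proof of Krzy\.z's conjecture for the sixth coefficient, arXiv:2610.15206.

\bibitem{X} X. Xie, Krzy\.z's conjecture for the seventh coefficient, arXiv:2611.00397.

\end{thebibliography}

\end{document}
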